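\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\al}{\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\Lp}{\mathfrak{p}}
\newcommand{\Ll}{\mathfrak{l}}
\newcommand{\Ln}{\mathfrak{n}}
\newcommand{\Lsl}{\mathfrak{sl}_2}
\newcommand{\Lhg}{\widehat{\mathfrak{g}}}
\newcommand{\Lhh}{\widehat{\mathfrak{h}}}
\newcommand{\Lhb}{\widehat{\mathfrak{b}}}
\newcommand{\Lhn}{\widehat{\mathfrak{n}}}
\newcommand{\qh}{\widehat{Q}}
\newcommand{\waff}{W^{\mathrm{aff}}}
\newcommand{\wiff}{\widetilde{W}^{\mathrm{aff}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bc}{\mathbb{C}}
\DeclareMathOperator{\charc}{Char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem 1 A}
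\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}

\begin{document}
\title{An elementary proof of the tensor product decomposition
of affine Demazure modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a dominant coweight $\lam^\vee$ of a simple complex Lie algebra $\Lg$,
the affine Demazure module $V_{-\lam^\vee}(m\Lam_0)$ is stable under $\Lg$.
Fourier and Littelmann showed that sums of coweights correspond to tensor
products of these $\Lg$--modules. The known proofs rest on the Demazure
character formula or on the geometry behind it, and hence on vanishing
theorems, Frobenius splitting or quantum groups. We give a complete proof,
for all types, levels and dominant coweights, by $\Lsl$--theory and the
standard presentations of the affine algebra and its integrable highest
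weight modules. The idea is to let the extremal weight take real values and
to move it across one wall at a time. The character formula is proved along
the way.
\end{abstract}

\section*{Introduction}
Fix a simple complex Lie algebra $\Lg$, with untwisted affine Kac--Moody
algebra $\Lhg$ and affine Borel subalgebra $\Lhb$. The Demazure module
$V_w(\Lam)$ is the $\Lhb$--module generated by an extremal vector of weight
$w\Lam$ in an irreducible integrable highest weight module. If $w$ is the
translation by $-\lam^\vee$, where $\lam^\vee$ is a dominant coweight, and
$\Lam=m\Lam_0$, it is denoted $V_{-\lam^\vee}(m\Lam_0)$ and is stable under
$\Lg$. A bar will indicate that only the action of $\Lg$ is retained. Our aim
is a simple proof of the main theorem of Fourier and Littelmann \cite{FL}.

\begin{thm}\label{main}
Let $m\ge1$, let $\lam_1^\vee,\ldots,\lam_r^\vee$ be dominant coweights and
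let $\lam^\vee$ be their sum. Then, as $\Lg$--modules,
$$
\overline{V}_{-\lam^\vee}(m\Lam_0)\simeq
\overline{V}_{-\lam_1^\vee}(m\Lam_0)\otimes\cdots\otimes
\overline{V}_{-\lam_r^\vee}(m\Lam_0).
$$
\end{thm}

Special cases had been found in \cite{Sanderson}, \cite{KMOTU} and
\cite{Magyar}. The proof gives the following extension at no extra cost.
It is also known, see \cite{FL}, \cite{CSVW} and \cite{VV}.

\begin{thmA}
Let $V_w(\Lam)$ be a $\Lg$--stable Demazure module of level $m\ge1$, with
$w$ in the extended affine Weyl group, and let $t$ be the translation by
$-\lam^\vee$ for a dominant coweight $\lam^\vee$. Then
$$
\overline{V}_{tw}(\Lam)\simeq
\overline{V}_{-\lam^\vee}(m\Lam_0)\otimes\overline{V}_w(\Lam).
$$
\end{thmA}

The proof in \cite{FL} has two parts of very different weight. One is the
observation that, modulo the null root, Demazure operators commute with
multiplication by characters of $\Lg$. This takes a few lines, and we keep
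it. The other part, which is quoted there and carries the difficulty, is the
Demazure character formula for $\Lhg$. Demazure's argument in finite type
\cite{Demazure} had a gap, which was closed by characteristic $p$ methods
\cite{Andersen}, \cite{RR}. For Kac--Moody algebras the formula was proved by
Kumar \cite{Kumar} using vanishing theorems on Bott--Samelson varieties, by
Mathieu \cite{Mathieu} using Frobenius splitting, by Kashiwara
\cite{Kashiwara} using global crystal bases, and by Littelmann
\cite{Littelmann} using paths and the quantum Frobenius map. Zhu's geometric
proof of Theorem~\ref{main} \cite{Zhu} likewise depends on the cohomological
results of \cite{Kumar}.

The simplification offered here is to remove all of this machinery. For any
\emph{real} weight $\xi$ of positive level, let $M(\xi)$ be the largest
$\Lhb$--module that is generated by a vector of weight $\xi$ and has only
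weights $\mu$ with $(\mu,\mu)\le(\xi,\xi)$. Write $e_i,f_i,h_i$ for the
Chevalley generators and $D_i$ for the Demazure operators. We prove the
character formula in the following form.

\begin{thm}\label{character}
Let $\Lam$ be dominant integral of positive level, and let $w$ be in the
affine Weyl group. Then $V_w(\Lam)\simeq M(w\Lam)$, and
$$
\charc V_{s_iw}(\Lam)=D_i\charc V_w(\Lam)
\quad\text{whenever } (w\Lam)(h_i)\ge0.
$$
\end{thm}

It follows from a statement about the Jordan blocks of a single operator.

\begin{thm}\label{strings}
For every real weight $\xi$ of positive level and every $i$, the mean of the
eigenvalues of $h_i$ on each $e_i$--string of $M(\xi)$ is greater than $-1$.
\end{thm}

To prove Theorem~\ref{strings} we move $\xi$ along a generic line on which
$\xi(h_i)$ is constant, until it is dominant and $M(\xi)$ is one dimensional.
The module changes only at certain walls, and at each of them it loses a
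submodule $M(\xi')$ to which induction applies. An integral weight lies on
infinitely many walls, whereas a generic line meets them one at a time. This
is the reason for admitting real weights.

\begin{rem}
Several ingredients are borrowed. The functor $\cD_i$ below, and its study
by strings, are due to Joseph \cite{Joseph}, who obtained the character
formula for large weights in finite type. The description of Demazure modules
by a bound on the length of the weights is due to Polo \cite{Polo} and van der
Kallen \cite{vdK}; see \cite{Kato} for related affine results. There it is a
consequence of the geometric theory, while here it is the starting point.
Recognizing $V(\Lam)$ in an increasing union is an idea from \cite{Kumar} and
\cite{Mathieu}; compare also \cite{Faltings}. Crossing walls one at a time is
modelled on the alcove paths of \cite{LP}, and its closest module theoretic
relative is the decomposition of generalized Weyl modules in \cite{FM}. The
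rounding in our functor $T_i$ was suggested by the rounding of divisors in the
Kawamata--Viehweg theorem, and similar truncated operators occur in
\cite{SSV}. We have not found Theorem~\ref{strings} for non-integral weights,
or the induction that proves it, in the literature.
\end{rem}

\section{The affine Kac--Moody algebra}
\subsection{Notation and standard facts}
We follow \cite{Kac}. Write $\Lhb=\Lhh\oplus\Lhn$, where $\Lhn$ is generated
by $e_0,\ldots,e_n$. The simple roots are $\al_i$, the fundamental weights are
$\Lam_i$, and $\delta$ is the null root. Put $\qh=\sum\bz\al_i$ and
$\qh^+=\sum\bz_{\ge0}\al_i$. The Weyl group and the weight lattice of $\Lg$
are $W$ and $P$.

A \emph{weight} is any element $\mu=\bar\mu+m\Lam_0+c\delta$ with
$\bar\mu\in\Lh_\br^*$ and $m,c\in\br$. Its \emph{level} is $m$. It is
\emph{integral}, \emph{dominant} or \emph{strictly dominant} if all
$\mu(h_i)$ are integers, are $\ge0$ or are $>0$, respectively. The normalized
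invariant form gives $q(\mu):=(\mu,\mu)=(\bar\mu,\bar\mu)+2mc$, and
\begin{equation}\label{norm}
q(\mu+k\al_i)-q(\mu)=k\,(\mu(h_i)+k)\,(\al_i,\al_i).
\end{equation}
Besides the PBW theorem, $\Lsl$--theory and basic properties of roots and
Weyl groups, we use two textbook facts.
\begin{itemize}
\item[(K1)] $\Lhg$ is presented by the Chevalley and Serre relations
\cite[Theorem 9.11]{Kac}.
\item[(K2)] If $\Lam$ is dominant integral, a $\Lhg$--module generated by a
vector $v\ne0$ of weight $\Lam$ with $e_iv=f_i^{\Lam(h_i)+1}v=0$ for all $i$
is the irreducible module $V(\Lam)$ \cite[Corollary 10.4]{Kac}.
\end{itemize}

\subsection{Translations}
We regard coweights as elements of $\Lh^*_\br$ by means of the form. For a
coweight $\beta$ and a weight $\mu$ of level $m$ put
$$
t_\beta(\mu)=\mu+m\beta-\big((\mu,\beta)+\tfrac m2(\beta,\beta)\big)\delta.
$$
These isometries and $W$ generate the extended affine Weyl group $\wiff$,
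which contains $\waff=\langle s_0,\ldots,s_n\rangle$. Each of its elements is
a product $w\sigma$, where $w\in\waff$ and $\sigma$ permutes the simple roots.
Such a $\sigma$ comes from an automorphism of $\Lhg$ preserving $\Lhh$ and
$\Lhb$. On weights of level zero, taken modulo $\br\delta$, the group $\wiff$
acts through $W$.

\subsection{Walls}
For a weight $\xi$ of level $m>0$ put
$$
S(\xi)=\{\eta\in\qh^+\mid q(\xi+\eta)\le q(\xi)\},\qquad
\ell(\xi)=\#\{\text{roots }\beta>0\mid(\xi,\beta)\le0\}.
$$
Clearly $\ell(\xi)$ is finite. So is $S(\xi)$: for
$\eta=\bar\eta+k\delta\in\qh^+$ we have $k\ge0$, and the condition reads
$(\bar\eta,\bar\eta)+2(\bar\xi,\bar\eta)+2mk\le0$.

For $\eta\in\qh\setminus\bz\delta$ we call the affine hyperplane
$$
H_\eta=\{\zeta\mid q(\zeta+\eta)=q(\zeta)\}
=\{\zeta\mid 2(\zeta,\eta)+(\eta,\eta)=0\}
$$
a \emph{wall}. Since $(\eta,\eta)\neq0$, different $\eta$ give different
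walls. For nonzero $\eta\in\bz\delta$ the equation has no solution of positive
level.

\begin{lem}\label{walls}
Let $\xi$ have positive level.
\begin{enumerate}
\item If $\pi$ is dominant, then $S(\xi+\pi)\subseteq S(\xi)$ and
$\ell(\xi+\pi)\le\ell(\xi)$.
\item Let $\eps$ be strictly dominant and sufficiently small. Then
$S(\xi-\eps)=S(\xi)$ and $\ell(\xi-\eps)=\ell(\xi)$, while $S(\xi+\eps)$
arises from $S(\xi)$ by deleting the $\eta\neq0$ with $\xi\in H_\eta$.
\item $\ell(s_i\xi)\le\ell(\xi)+1$, and $\ell(s_i\xi)=\ell(\xi)-1$ if
$\xi(h_i)<0$.
\end{enumerate}
\end{lem}
\begin{proof}
Part 1 holds because $(\pi,\eta)\ge0$ for $\eta\in\qh^+$. Choose a strictly
dominant $\eps_0$ such that $\xi-\eps_0$ has positive level. By part 1, only
the finitely many $\eta$ and $\beta$ counted for $\xi-\eps_0$ matter near
$\xi$. Part 2 follows, as $(\eps,\eta)>0$ for nonzero $\eta\in\qh^+$. Part 3
holds because $s_i$ permutes the positive roots other than $\al_i$.
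\end{proof}

\section{Demazure modules for real weights}
\subsection{Definitions}
Let $\Lam$ be dominant integral. For $w\in\waff$ one puts
$V_w(\Lam)=U(\Lhb)V(\Lam)_{w\Lam}$, and for $w\sigma\in\wiff$ one puts
$V_{w\sigma}(\Lam)=V_w(\sigma\Lam)$. The index $-\lam^\vee$ stands for
$t_{-\lam^\vee}$. A Demazure module is $\Lg$--stable exactly when the weight
$\xi$ of its generator satisfies $\xi(h_i)\le0$ for $i=1,\ldots,n$.

Unless another algebra is named, a \emph{module} is a finite dimensional
$\Lhb$--module which is the sum of its weight spaces and whose weights lie in
one coset of $\qh$. We write $M[\gamma]=M\otimes\bc_\gamma$ for $M$ with all
weights shifted by $\gamma$.

\begin{dfn}
For $\xi$ of positive level, $M(\xi)$ is the quotient of
$U(\Lhb)\otimes_{U(\Lhh)}\bc_\xi$ by the submodule generated by all vectors of
weights $\mu$ with $q(\mu)>q(\xi)$. Its generator is denoted $v_\xi$.
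\end{dfn}

We have $v_\xi\ne0$. The weights of $M(\xi)$ lie in $\xi+S(\xi)$, so $M(\xi)$
is finite dimensional, and $M(\xi)[-\xi]$ depends only on the set $S(\xi)$. If
$\xi(h_i)\ge0$, then $e_iv_\xi=0$ by (\ref{norm}). In particular
$M(\xi)=\bc_\xi$ for dominant $\xi$.

Suppose that $\xi$ lies on exactly one wall $H_\eta$. Then $\xi$ and
$\xi':=\xi+\eta$ are the only points of $\xi+\qh$ at which $q$ takes the value
$q(\xi)$. Let $K(\xi)\subset M(\xi)$ be the submodule generated by the weight
space $M(\xi)_{\xi'}$. By Lemma~\ref{walls}.2, for small strictly dominant
$\eps$,
\begin{equation}\label{cross}
M(\xi)/K(\xi)\simeq M(\xi+\eps)[-\eps].
\end{equation}

\subsection{Strings and Demazure operators}
Fix $i$. By the graded Jordan normal form, every module is a direct sum of
\emph{$e_i$--strings}, that is, of subspaces with a basis
$u,e_iu,\ldots,e_i^lu$, where $u$ is a weight vector and $e_i^{l+1}u=0$. The
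\emph{centre} $c$ of a string is the mean of its $h_i$--eigenvalues. It is
congruent to each of them modulo $\bz$. Under $e_i$ and $h_i$ the string is
$L(l)\otimes\bc_c$, where $L(l)$ is the simple $\Lsl$--module of dimension
$l+1$. We put $L(l)=0$ for $l<0$.

Call $M$ \emph{$i$--good} if all centres are $>-1$. This is equivalent to:
\begin{equation}\label{good}
e_i^k \text{ is injective on } M_\mu \text{ whenever } 1\le k\le-\mu(h_i).
\end{equation}
Indeed, if $e_i^k$ kills a basis vector of weight $\mu$ in a string, then the
centre is at most $\mu(h_i)+k-1$, with equality for the vector $u$ and
$k=l+1$.

Let $\Lp_i=\Lhb\oplus\bc f_i$, and let $\Lsl\subset\Lp_i$ be spanned by
$e_i,h_i,f_i$.

\begin{lem}\label{joseph}
Let $M$ be a module on which $h_i$ has integral eigenvalues. Then
$X=U(\Lp_i)\otimes_{U(\Lhb)}M$ has a largest finite dimensional
$\Lp_i$--quotient $\cD_iM$. As an $\Lsl$--module it has one direct summand
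$L(l)\otimes L(c)$ for each string $L(l)\otimes\bc_c$ of $M$, and the natural
map $M\to\cD_iM$ sends $\bc_c$ onto the highest weight space of $L(c)$.
\end{lem}
\begin{proof}
As an $\Lsl$--module, $X=\bc[f_i]\otimes M$ is induced from
$\bc e_i\oplus\bc h_i$. For a finite dimensional $\Lsl$--module $E$ we have
\begin{align*}
\Hom_{e_i,h_i}(L(l)\otimes\bc_c,E)&=\Hom_{e_i,h_i}(\bc_c,L(l)^*\otimes E)\\
&=\Hom_{\Lsl}(L(l)\otimes L(c),E).
\end{align*}
So $X$ has a largest finite dimensional $\Lsl$--quotient $X/X'$, and it is of
the stated form. If $Y\subset\Lp_i$ is a finite dimensional $\Lsl$--submodule,
the action defines an $\Lsl$--map $X\to\Hom_\bc(Y,X/X')$, which must vanish on
$X'$. Such $Y$ exhaust $\Lp_i$, so $X'$ is a $\Lp_i$--submodule.
\end{proof}

Thus $\Hom_{\Lp_i}(\cD_iM,E)=\Hom_{\Lhb}(M,E)$ for finite dimensional
$\Lp_i$--modules $E$, and $\cD_i$ is right exact. We extend it to all modules
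by rounding down.

\begin{dfn}
Let $\theta\in[0,1)$ be the common fractional part of the eigenvalues of $h_i$
on $M$, and let $\gamma=\theta\al_i/2$. We put
$$
T_iM=\big(\cD_i(M[-\gamma])\big)[-\gamma].
$$
\end{dfn}

For $\theta=0$ this is $\cD_iM$. The \emph{Demazure operator} is
$D_i\chi=(\chi-e^{-\al_i}s_i\chi)/(1-e^{-\al_i})$, defined on the span of the
$e^\mu$ with $\mu(h_i)\in\bz$. It commutes with multiplication by
$s_i$--invariant elements.

\begin{lem}\label{functor}
\begin{enumerate}
\item Every weight of $T_iM$ is of the form $s_i\mu+k\al_i$, where $\mu$ is a
weight of $M$ and $k$ is an integer with $0\le k\le\mu(h_i)$. One has
$q(s_i\mu+k\al_i)\le q(\mu)$, with equality only for $k=0$ or $k=\mu(h_i)$.
\item If $0\to K\to M\to N\to0$ is exact and $K,N$ are $i$--good, then $M$ is
$i$--good and $0\to T_iK\to T_iM\to T_iN\to0$ is exact.
\item If $M$ is $i$--good and $\theta=0$, then $M\to T_iM$ is injective and
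$\charc T_iM=D_i\charc M$.
\end{enumerate}
\end{lem}
\begin{proof}
1. By the Clebsch--Gordan rule, the highest weight of each simple summand of
$\cD_i(M[-\gamma])$ is a weight $\mu-\gamma$ of $M[-\gamma]$. The summand then
has the weights $s_i\mu+\gamma+k\al_i$ with $0\le k\le\mu(h_i)-\theta$. Shift
by $-\gamma$ and apply (\ref{norm}).

2. Condition (\ref{good}) is preserved by extensions. For an $i$--good $M$ the
centres $c$ of $M[-\gamma]$ are integers $\ge-1$, so that
$\dim L(l)\otimes L(c)=(l+1)(c+1)$. Hence
$$
\dim T_iM=\sum_\mu(\mu(h_i)-\theta+1)\dim M_\mu .
$$
This is additive on the given sequence, and $T_i$ is right exact.

3. Now all centres are $\ge0$, and Lemma~\ref{joseph} gives the injectivity.
The character of a string is $\chi e^\mu$, where $\chi$ is $s_i$--invariant
and $\mu(h_i)=c$. Its contribution to $\charc T_iM$ is
$\chi\,(e^\mu+e^{\mu-\al_i}+\cdots+e^{s_i\mu})=D_i(\chi e^\mu)$.
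\end{proof}

\subsection{Reflections}
\begin{lem}\label{reflect}
If $\xi$ has positive level and $\xi(h_i)\ge0$, then
$T_iM(\xi)\simeq M(s_i\xi)$.
\end{lem}
\begin{proof}
Write $\xi(h_i)=a+\theta$ with $a\in\bz_{\ge0}$ and $0\le\theta<1$, and put
$\gamma=\theta\al_i/2$. We have to identify
$$
E=M(s_i\xi)[\gamma]\qquad\text{with}\qquad E'=\cD_i(M(\xi)[-\gamma]).
$$
Let $\Lp_i=\Ll_i\oplus\Ln_i$ be the Levi decomposition, $\Ll_i=\Lhh+\Lsl$. Let
$F$ be the simple $\Ll_i$--module with highest vector $v^+$ of weight
$\xi-\gamma$. It has dimension $a+1$, and its lowest vector $v^-$ has weight
$s_i\xi+\gamma$. The $\Lp_i$--module
$$
G=U(\Lp_i)\otimes_{U(\Ll_i)}F=U(\Ln_i)\otimes F
$$
is a direct sum of finite dimensional simple $\Ll_i$--modules. By PBW it is
generated over $\Lhn$ by $v^-$, with the single relation $e_i^{a+1}v^-=0$. By
(\ref{norm}) the generator of $E$ satisfies this relation. So $E=G/G'$, where
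$G'$ is generated over $\Lhn$ by the $G_\mu$ with $q(\mu-\gamma)>q(\xi)$.

On the weights of a simple summand of $G$, the value $q(\mu-\gamma)$ increases
with $|\mu(h_i)-\theta|$. As $\theta\ge0$, it is largest at the lowest weight,
and the lowest vector generates the summand under $e_i$. Therefore
$G'=U(\Ln_i)G''$ for a sum $G''$ of simple summands. Hence $G'$ is
$\Lp_i$--stable, and $E$ is a $\Lp_i$--module generated by $v^+$.

The set of weights $\mu$ of $E$ is thus stable under $s_i$, and so
$q(\mu+\gamma)=q(s_i\mu-\gamma)\le q(\xi)$. Consequently $v_\xi\mapsto v^+$
defines a map $M(\xi)[-\gamma]\to E$, which induces a surjection $E'\to E$.
Conversely, $E'$ is generated over $\Lp_i$ by a vector of weight $\xi-\gamma$
killed by $e_i$, so it is a quotient of $G$. By Lemma~\ref{functor}.1 its
weights satisfy $q(\mu-\gamma)\le q(\xi)$, so it is a quotient of $E$. Both
spaces being finite dimensional, $E'\simeq E$.
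\end{proof}

\begin{coro}\label{descent}
Let $\xi$ have positive level and $\xi(h_i)\le0$. Then $M(\xi)$ is $i$--good.
If $\xi(h_i)\in\bz$, the action on $M(\xi)$ extends to $\Lp_i$. If
$\xi(h_i)\notin\bz$, then $T_iM(\xi)=0$.
\end{coro}
\begin{proof}
Let $\theta$ be the fractional part of $-\xi(h_i)$. Then
$M(\xi)\simeq T_iM(s_i\xi)$ is a $\Lp_i$--module shifted by $-\theta\al_i/2$,
so all its centres equal $-\theta>-1$. If $\theta>0$, the first shift in the
definition of $T_iM(\xi)$ lowers them by $1-\theta$, to $-1$, and $L(-1)=0$.
\end{proof}

\section{The proofs}
We deduce Theorems 1 and 1~A from Theorem~\ref{character}, and the latter from
Theorem~\ref{strings}. The proof of Theorem~\ref{strings} uses only sections 1
and 2.

\subsection{Proof of Theorems 1 and 1 A}
This step is the argument of Fourier and Littelmann. Let $\xi=w\Lam$ be as in
Theorem~1~A, so that $\bar\xi$ is antidominant. Write
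$t=t_{-\lam^\vee}=s_{i_p}\cdots s_{i_1}\sigma$ with a reduced word. Each root
$\beta_j=\sigma^{-1}s_{i_1}\cdots s_{i_{j-1}}\al_{i_j}$ is positive, and
$t\beta_j$ is negative. Write $\beta_j=\al+k\delta$, where $\al$ is a root of
$\Lg$ and $k\ge0$. Since $t\beta_j=\beta_j+(\al,\lam^\vee)\delta$, the root
$\al$ is negative. It follows that
$$
(s_{i_{j-1}}\cdots s_{i_1}\sigma\xi,\al_{i_j})=(\xi,\beta_j)
=(\bar\xi,\al)+km\ge0 .
$$
The definition of $M(\xi)$ gives $\charc M(\sigma\xi)=\sigma\charc M(\xi)$. So
Theorem~\ref{character}, applied $p$ times, yields
$$
\charc V_{tw}(\Lam)=D\charc V_w(\Lam),\qquad D=D_{i_p}\cdots D_{i_1}\sigma .
$$
The case $\xi=m\Lam_0$ reads $\charc V_{-\lam^\vee}(m\Lam_0)=D(e^{m\Lam_0})$.

Now take all weights modulo $\br\delta$. Then
$\charc V_w(\Lam)=e^{m\Lam_0}\chi$, where
$\chi=\charc\overline{V}_w(\Lam)\in\bz[P]^W$. This $\chi$ is fixed by $\sigma$
and by $s_0,\ldots,s_n$, so multiplication by $\chi$ commutes with $D$. Hence
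$$
\charc V_{tw}(\Lam)=D(e^{m\Lam_0}\chi)=D(e^{m\Lam_0})\,\chi
=\charc V_{-\lam^\vee}(m\Lam_0)\,\chi .
$$
Finite dimensional $\Lg$--modules are determined by their characters, which
proves Theorem~1~A. Theorem~\ref{main} follows by induction on $r$: apply
Theorem~1~A to $\lam_1^\vee$, with $\Lam=m\Lam_0$ and
$w=t_{-\lam_2^\vee-\cdots-\lam_r^\vee}$. \qed

\subsection{Proof of Theorem 2}
Let $\zeta$ be integral of positive level with $\zeta(h_i)\ge0$. By
Theorem~\ref{strings}, Lemma~\ref{functor}.3 and Lemma~\ref{reflect},
\begin{equation}\label{step}
M(\zeta)\hookrightarrow\cD_iM(\zeta)\simeq M(s_i\zeta),\qquad
\charc M(s_i\zeta)=D_i\charc M(\zeta).
\end{equation}
It remains to identify $M(w\Lam)$ with $V_w(\Lam)$.

By Lemma~\ref{walls}.3, one can reach $w\Lam$ from $\Lam$ by steps
$\zeta\mapsto s_i\zeta$ with $\zeta(h_i)>0$. Continue indefinitely, running
cyclically through the indices $i$ and reflecting whenever $\zeta(h_i)>0$. By
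(\ref{step}) this gives an increasing chain of modules which starts with
$M(\Lam)=\bc v_\Lam$ and contains $M(w\Lam)$. Let $V$ be its union. By
Corollary~\ref{descent}, for each $i$ infinitely many terms of the chain are
$\Lp_i$--modules.

Consider a linear map between finite dimensional $\Lsl$--modules which commutes
with $e_i$ and has $h_i$--weight $c$. It is a highest weight vector in the space
of all linear maps. So it commutes with $f_i$ if $c=0$, and it vanishes if
$c<0$. The case $c=0$ shows that the actions of $f_i$ on the terms of the chain
are compatible, and so define an operator on $V$. The Chevalley relations and
the Serre relations for the $e_i$ hold on $V$, since each of them is a relation
in some $\Lp_i$. For $j\ne i$ and $a=-\al_j(h_i)$, the Chevalley relations imply
that $(\ad f_i)^{a+1}f_j$ commutes with $e_i$. It has $h_i$--weight $-a-2$, so
it is zero. By (K1), $V$ is a $\Lhg$--module.

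Each term of the chain is generated by the previous one under some $\Lp_i$, so
$v_\Lam$ generates $V$. It is killed by $e_i$, and therefore by
$f_i^{\Lam(h_i)+1}$. By (K2) we have $V=V(\Lam)$. The $\Lhb$--submodule
$M(w\Lam)$ is generated by a nonzero vector in the line $V(\Lam)_{w\Lam}$, so
it equals $V_w(\Lam)$. \qed

\subsection{Proof of Theorem 3}
We prove two statements by induction on $d$, for all $\xi$ of positive level
with $\ell(\xi)\le d$.
\begin{itemize}
\item[$(A_d)$] If $\xi$ lies on exactly one wall, then either $K(\xi)=0$, or
$K(\xi)\simeq M(\xi')$ and $\ell(\xi')<\ell(\xi)$.
\item[$(B_d)$] $M(\xi)$ is $i$--good for all $i$.
\end{itemize}
Both are empty for $d=-1$. Assume $(A_{d-1})$ and $(B_{d-1})$.

\medskip\noindent\emph{Proof of $(A_d)$.}
If $\xi$ is dominant, then $K(\xi)=0$. Otherwise choose $j$ with $\xi(h_j)<0$
and put $\zeta=s_j\xi$. Then $\ell(\zeta)=\ell(\xi)-1$, and
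$M(\xi)\simeq T_jM(\zeta)$ by Lemma~\ref{reflect}.

Suppose first that $\xi(h_j)=-k$ is an integer. Then $\zeta=\xi+k\al_j$ must be
$\xi'$. By $(B_{d-1})$ and Lemma~\ref{functor}.3, $M(\zeta)$ embeds in
$M(\xi)$. The weight space $M(\xi)_\zeta=\bc e_j^kv_\xi$ has dimension at most
one, so the image is $K(\xi)$, as required.

Suppose now that $\xi(h_j)\notin\bz$. The weight $\zeta$ lies on exactly one
wall, and $\zeta'=s_j\xi'$. By $(A_{d-1})$ and $(B_{d-1})$, the module
$K(\zeta)$ is $j$--good. So is $N=M(\zeta)/K(\zeta)$. Indeed, by (\ref{cross}),
Lemma~\ref{walls}.1 and $(B_{d-1})$, its centres exceed $-1-\eps(h_j)$ for
arbitrarily small $\eps$, and they are not integers. Lemma~\ref{functor}.2
now gives an exact sequence
$$
0\longrightarrow T_jK(\zeta)\longrightarrow M(\xi)\longrightarrow T_jN
\longrightarrow0 .
$$
All weights $\mu\ne\zeta$ of $N$ have $q(\mu)<q(\xi)$, and
$\zeta(h_j)\notin\bz$. By Lemma~\ref{functor}.1, $\xi'$ is therefore not a
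weight of $T_jN$. Thus $K(\xi)\subseteq T_jK(\zeta)$.

If $T_jK(\zeta)=0$ we are done. Otherwise $K(\zeta)\simeq M(\zeta')$ and
$\ell(\zeta')<\ell(\zeta)$. As $\zeta'(h_j)\notin\bz$, Corollary~\ref{descent}
forces $\zeta'(h_j)>0$, and Lemma~\ref{reflect} gives
$T_jK(\zeta)\simeq M(\xi')$. This module is generated by a vector of weight
$\xi'$, so it equals $K(\xi)$. Finally,
$\ell(\xi')\le\ell(\zeta')+1<\ell(\zeta)+1=\ell(\xi)$.

\medskip\noindent\emph{Proof of $(B_d)$.}
Fix $i$ and put $\pi=\sum_{j\ne i}\Lam_j$. Replacing $\xi$ by $\xi-\eps$, with
$\eps$ small and strictly dominant, keeps $\ell(\xi)$ and replaces $M(\xi)$ by
$M(\xi)[-\eps]$, by Lemma~\ref{walls}.2. This lowers all centres, so it
suffices to treat one such $\xi-\eps$. We choose it outside the countably many
proper affine subspaces $(H_\eta\cap H_{\eta'})+\br\pi$ with $\eta\ne\eta'$. We
may thus assume that each point $\xi_s=\xi+s\pi$ lies on at most one wall. By
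Corollary~\ref{descent} we may also assume that $\xi(h_i)>0$.

For $s\ge0$ put $M_s=M(\xi_s)[-s\pi]$. By Lemma~\ref{walls}.1 we have
$\ell(\xi_s)\le d$, and the $M_s$ are smaller and smaller quotients of
$M_0=M(\xi)$. For large $s$ the weight $\xi_s$ is dominant, so $M_s=\bc_\xi$,
which is $i$--good. As $s$ grows, the finite set $S(\xi_s)$ loses one element
$\eta$ at a time, immediately after the value of $s$ for which
$\xi_s\in H_\eta$. At that moment $M_s$ is replaced by its quotient by
$K(\xi_s)[-s\pi]$. By $(A_d)$ and $(B_{d-1})$ the module $K(\xi_s)$ is
$i$--good, and the shift does not move its centres because $\pi(h_i)=0$.

So $M(\xi)$ has a finite filtration with $i$--good subquotients. By
Lemma~\ref{functor}.2 it is $i$--good. This completes the induction, and the
statements $(B_d)$ together are Theorem~\ref{strings}. \qed

\section{The twisted case}
The proofs of Theorems~\ref{character} and~\ref{strings} make no use of the
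loop realization of $\Lhg$. They need (K1), (K2), the finiteness of $S(\xi)$
and $\ell(\xi)$ for $(\xi,\delta)>0$, and the inequality $(\eta,\eta)>0$ for
$\eta\in\qh\setminus\bz\delta$. These hold for every affine Kac--Moody algebra,
and hence so do the two theorems. In particular, Theorem~\ref{character} also
supplies the character formula from which the twisted analogue of
Theorem~\ref{main} is derived in \cite[section 4]{FL}.

\end{document}
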